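\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Sharp enumeration of Cayley digraphs with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of sufficiently large order $r$ has at most $r^22^{3r/4-1}$ Cayley digraphs that are not digraphical regular representations (DRRs). Elementary abelian $2$-groups attain this bound asymptotically. The previous general bound, due to Morris and Spiga, was $2^{r-r^{0.499+o(1)}}$. We also show that almost all Cayley digraphs of valency $k$ are DRRs, for every group and every $k$ with $(\log_2r)^{10}\le k\le r-(\log_2r)^{10}$. Neither proof uses the classification of finite simple groups.
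\end{abstract}

\keywords{Cayley digraph, regular representation, DRR, GRR, asymptotic enumeration, random Cayley graph}
\maketitle

\section{Introduction}

\subsection{Background and results}

Throughout, $R$ is a finite group of order $r$. For $S\subseteq R$, the \emph{Cayley digraph} $\Gamma(R,S)$ has vertex set $R$, and has an arc from $x$ to $y$ when $yx^{-1}\in S$. Loops are allowed, and $|S|$ is the \emph{valency}. Right multiplications are automorphisms, so we regard $R$ as a subgroup of $\Aut(\Gamma(R,S))$. If there are no other automorphisms, then $\Gamma(R,S)$ is a \emph{digraphical regular representation}, or \emph{DRR}. A DRR with $S=S^{-1}$ is called a \emph{GRR}. We study
$$N(R):=|\{S\subseteq R\mid \Gamma(R,S)\textrm{ is not a DRR}\}|.$$

Babai and Godsil~\cite{BG,Go} conjectured that $N(R)=o(2^r)$. Morris and Spiga~\cite{MS} proved this using the classification of finite simple groups (CFSG). Their bound, for large $r$ and an absolute constant $b>0$, is
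$$N(R)\le 2^{r-br^{0.499}/(4(\log_2r)^3)+2}.$$
To our knowledge this is still the best bound stated for arbitrary groups. For abelian groups, Dobson, Spiga and Verret~\cite{DSV} had obtained $N(R)\le 2^{3r/4+O((\log r)^2)}$; see also~\cite{BDM} for cyclic groups. Recently Su and Xia~\cite{SX} showed, again with the CFSG, that the proportion of unlabelled vertex-transitive digraphs of order $r$ that are not Cayley digraphs is at most $2^{-r/4+o(r)}$. That theorem counts a different family of digraphs from the one counted by $N(R)$.

Our first result finds the maximum of $N(R)$, up to a factor $1+o(1)$ when $r$ is a power of $2$.

\begin{theorem}\label{th:sharp}
If $r$ is sufficiently large, then every group $R$ of order $r$ satisfies
$$N(R)\le r^2\,2^{3r/4-1}.$$
For elementary abelian $2$-groups, $N(R)=(1-o(1))\,r^2\,2^{3r/4-1}$.
\end{theorem}

This follows from a two-term expansion. A \emph{pair of type $(i,j)$} is a pair $(K,H)$ of subgroups of $R$ with $K\le H$, $K\unlhd R$, $|K|=i$ and $|R:H|=j$. Let $\alpha(R)$ be the number of pairs of type $(2,2)$. Let $\beta(R)$ be the number of pairs of type $(2,3)$ or $(3,2)$, plus the number of automorphisms of $R$ of order $2$ whose fixed subgroup has index $3$. Our error terms involve
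$$M:=r^{3/4}(\log_2r)^2.$$

\begin{theorem}\label{th:expansion}
If $r$ is sufficiently large, then
$$\left|N(R)-\alpha(R)\,2^{3r/4}-\beta(R)\,2^{2r/3}\right|\le 2^{5r/8+M}.$$
\end{theorem}

Even when both coefficients vanish, we determine $\log_2N(R)$ up to an error $o(r)$. The \emph{rank} of a transitive group is the number of orbits of a point stabiliser. Let $\rho(R)$ be the largest rank of a group $G$ with $R<G\le\Sym(R)$.

\begin{theorem}\label{th:rate}
If $r$ is sufficiently large, then $2^{\rho(R)}\le N(R)\le 2^{\rho(R)+M}$.
\end{theorem}

Fewer than $2^{3r/4}$ subsets of $R$ have size at most $r/5$, so Theorem~\ref{th:sharp} gives no information about sparse digraphs. Random constructions of sparse regular representations are known for special families, such as simple groups~\cite{Xia1,Xia2}. Our second main result applies to every group, down to polylogarithmic valency.

\begin{theorem}\label{th:valency}
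Let $r$ be sufficiently large, and let $k$ be an integer with $(\log_2r)^{10}\le k\le r/2$. Among the $k$-subsets $S$ of $R$, the proportion for which $\Gamma(R,S)$ is not a $\mathrm{DRR}$ is at most $2^{-k^{1/10}}$.
\end{theorem}

Taking complements covers $r/2\le k\le r-(\log_2r)^{10}$. Only the exponent $10$ leaves room for improvement in this range: on an elementary abelian $2$-group of order $r\ge4$, a Cayley digraph of valency less than $\log_2r$ is disconnected, and hence is not a DRR.

Xia and Zheng~\cite{XZ} proved the undirected analogue of the Babai--Godsil conjecture, bounding the proportion of exceptions by $2^{-r^{0.499+o(1)}}$. Combined with a theorem of Spiga~\cite{Sp}, our method gives an exponential bound.

\begin{theorem}\label{th:undirected}
Let $r$ be sufficiently large, and suppose that $R$ is neither abelian of exponent greater than $2$ nor generalised dicyclic. Among the inverse-closed subsets $S$ of $R$, the proportion for which $\Gamma(R,S)$ is not a $\mathrm{GRR}$ is at most $2^{-r/96+M}$.
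\end{theorem}

\subsection{Notation, and plan of the proofs}

Asymptotic notation refers to $r\to\infty$ and is uniform in all other parameters. We write $\one_S$ for the indicator function of $S$, and $G_x$ for the stabiliser of the point $x$ in a permutation group $G$. A permutation $g$ of $R$ is an automorphism of $\Gamma(R,S)$ precisely when
\begin{equation}\label{eq:aut}
\one_S(x^g(b^g)^{-1})=\one_S(xb^{-1})\quad\textrm{for all }x,b\in R.
\end{equation}
For $R\le G\le\Sym(R)$, we have $G\le\Aut(\Gamma(R,S))$ if and only if $S$ is a union of $G_1$-orbits.

From~\cite[Section~3]{MS} we take the strategy of summing over proper overgroups $G$ of $R$, each of which has rank at most $3r/4$. In~\cite{MS}, the overgroups of large order need a long separate analysis. We avoid it in Section~\ref{sec:first}: unless $S$ is close to one of its translates, every automorphism can be recovered from a few of its values and a small sample of $S$. Telling vertices apart by a random set of test vertices is an idea of Babai~\cite{Ba}, and counting through short certificates is familiar from Kleitman and Winston~\cite{KW}. The additional point here is that the connection set can be sampled as well. Section~\ref{sec:rank} classifies the orbit partitions with more than $5r/8$ parts, and proves Theorems~\ref{th:sharp} and~\ref{th:expansion}.

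Theorem~\ref{th:valency} occupies Sections~\ref{sec:second} and~\ref{sec:T}. There we delete a few elements of $S$. If $\Gamma(R,S)$ is not a DRR, then the remaining elements and a short certificate confine many of the deleted ones to a small part of $R$. For a random set this is very unlikely.

\subsection{Some standard facts, and plan of the last sections}

\begin{remark}\label{rem}
The following facts are used several times.
\begin{enumerate}
\item Every subgroup of $R$ is generated by at most $\log_2r$ elements. Hence $R$ has at most $2^{(\log_2r)^2}$ subgroups, and at most that many automorphisms.
\item A set of size $a$ has at most $(a+1)^j$ subsets of size at most $j$.
\item Form a subset of $R$ by including each element independently with probability $k/r$. We call this the \emph{binomial model}. The most likely size is $k$, so the probability of an event for a uniform $k$-subset is at most $r+1$ times its probability in the binomial model.
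\end{enumerate}
\end{remark}

Section~\ref{sec:further} proves Theorem~\ref{th:undirected} and counts Cayley digraphs up to isomorphism. Section~\ref{sec:remarks} records what we leave open.

\section{Recovering an automorphism from a sample: first reduction}\label{sec:first}

\begin{definition}
Let $d>0$. A subset $S$ of $R$ is \emph{$d$-separating} if $|S\sd zS|\ge d$ for every $z\in R\setminus\{1\}$. Let $\mathcal G_d$ be the union of the sets $\Aut(\Gamma(R,S))$, taken over all $d$-separating subsets $S$.
\end{definition}

\begin{proposition}\label{prop:sample}
Let $r\ge3$ and $q:=(9\ln r/d)^{1/3}$. Then $|\mathcal G_d|\le(r+1)^{8qr}$.
\end{proposition}

\begin{proof}
As $|\mathcal G_d|\le r!$, we may suppose that $q<1$. Let $S$ be $d$-separating and let $g\in\Aut(\Gamma(R,S))$. Call $b\in R$ a \emph{witness} for $(x,y)\in R\times R$ if
$$\one_S(xb^{-1})\ne\one_S(y(b^g)^{-1}).$$
By~\eqref{eq:aut}, this says that $\one_S(u)\ne\one_S(zu)$, where $u:=x^g(b^g)^{-1}$ and $z:=y(x^g)^{-1}$. As $b$ runs through $R$, so does $u$. Hence $(x,y)$ has no witness if $y=x^g$, and has $|S\sd z^{-1}S|\ge d$ witnesses otherwise.

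Choose subsets $B$ and $D$ of $R$ by putting each element into each of them with probability $q$, all choices being independent. A witness $b$ for $(x,y)$ is \emph{visible} if $b\in B$ and the $2$-element set $P_b:=\{xb^{-1},y(b^g)^{-1}\}$ is contained in $D$.

Fix $(x,y)$ with $y\ne x^g$. The maps $b\mapsto xb^{-1}$ and $b\mapsto y(b^g)^{-1}$ are injective, so each $P_b$ meets $P_{b'}$ for at most two other witnesses $b'$. We can therefore select at least $d/3$ witnesses whose sets $P_b$ are pairwise disjoint. These are visible independently, each with probability $q^3$. So $(x,y)$ has no visible witness with probability at most $\exp(-q^3d/3)=r^{-3}$.

There are fewer than $r^2$ such pairs $(x,y)$, and Markov's inequality gives $\PP(|B|+|D|>4qr)\le1/2$. Since $1/r+1/2<1$, we can fix $B$ and $D$ with $|B|+|D|\le4qr$ such that, for every $x$, the point $x^g$ is the only $y$ for which $(x,y)$ has no visible witness.

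Whether a pair has a visible witness can be decided from
$$\{(b,b^g)\mid b\in B\}\quad\textrm{and}\quad\{(u,\one_S(u))\mid u\in D\},$$
with no other knowledge of $g$ or $S$. These two sets therefore determine $g$. Together they form a subset of size at most $4qr$ of a fixed set of size $r^2+2r$, and Remark~\ref{rem}(2) gives the bound.
\end{proof}

Here is the first reduction.

\begin{theorem}\label{red1}
Let $r$ be sufficiently large, let $p$ be its least prime divisor, and let $d:=r^{3/4}$.
\begin{enumerate}
\item At most $2^{r/p+M/2}$ subsets of $R$ fail to be $d$-separating.
\item There is a family $\mathcal F$ of at most $2^{M/2}$ groups $G$, each satisfying $R<G\le\Sym(R)$, with the following property. If $S$ is $d$-separating and $\Gamma(R,S)$ is not a $\mathrm{DRR}$, then $G\le\Aut(\Gamma(R,S))$ for some $G\in\mathcal F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $z\ne1$ and $|S\sd zS|<d$. There are at most $r(r+1)^d\le2^{M/2}$ choices for the pair $(z,S\sd zS)$. Given this pair, $\one_S(x)$ determines $\one_S(zx)$. So $S$ is determined by one value of $\one_S$ on each coset $\langle z\rangle x$. There are at most $r/p$ cosets, and (1) follows.

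For (2), take $\mathcal F:=\{\langle R,g\rangle\mid g\in\mathcal G_d\setminus R\}$. By Proposition~\ref{prop:sample}, $|\mathcal F|\le2^{O(r^{3/4}(\log r)^{4/3})}\le2^{M/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
An overgroup of rank $\rho(R)$ acts on exactly $2^{\rho(R)}$ Cayley digraphs, which gives the lower bound. Theorem~\ref{red1} gives $N(R)\le2^{M/2}(2^{r/p}+2^{\rho(R)})$, so it suffices to show that $\rho(R)\ge r/p$.

Let $z\in R$ have order $p$. If $z$ is not central, let $G$ be generated by $R$ and conjugation by $z$. Then $|G_1|=p$, so $G_1$ has at least $r/p$ orbits. If $z$ is central, let $G$ be generated by $R$ and all permutations that fix each coset of $\langle z\rangle$ setwise. Then $G$ contains a transposition, so $G>R$. Moreover, $G$ induces the regular group $R/\langle z\rangle$ on the $r/p$ cosets, so $G_1$ fixes each of them setwise and has at least $r/p$ orbits.
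\end{proof}

\section{Overgroups of large rank}\label{sec:rank}

Let $R<G\le\Sym(R)$, and let $O(x)$ be the $G_1$-orbit of $x$. We first recall some facts from Schur's method~\cite[Chapter~IV]{Wi}. For $g\in G$ and $b\in R$, the map $x\mapsto(xb)^g(b^g)^{-1}$ lies in $G_1$. Thus
\begin{equation}\label{eq:orbit}
(xb)^g\in O(x)\,b^g\quad\textrm{for all }x,b\in R\textrm{ and }g\in G.
\end{equation}
Taking $g\in G_1$ gives $O(xb)\subseteq O(x)O(b)$. Taking also $b=x^{-1}$ gives $O(x^{-1})\subseteq O(x)^{-1}$, and equality follows by symmetry. Consequently the fixed points of $G_1$ form a subgroup $H$ of $R$, which is proper because $G_1\ne1$, and
\begin{equation}\label{eq:schur}
O(hxh')=hO(x)h',\qquad O(x^{-1})=O(x)^{-1}\qquad(h,h'\in H,\ x\in R).
\end{equation}

We will use the following observation twice.

\begin{lemma}\label{lem:equal}
Let $H$ have index $2$ or $3$ in $R$. If a partition of $R\setminus H$ is invariant under inversion and under left and right multiplication by $H$, then all its parts have the same size.
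\end{lemma}

\begin{proof}
Let $x\notin H$. If $H\unlhd R$, then $R\setminus H=Hx\cup Hx^{-1}$. Otherwise $R$ is $2$-transitive on the three cosets of $H$, and $R\setminus H=HxH$. In both cases the given maps generate a group that is transitive on $R\setminus H$.
\end{proof}

\begin{definition}
A partition of $R$ is \emph{special} if it is of one of the following two kinds.
\begin{enumerate}
\item For a pair $(K,H)$ of type $(2,2)$, $(2,3)$ or $(3,2)$, its parts are the singletons in $H$ and the cosets of $K$ outside $H$.
\item For some $\varphi\in\Aut(R)$ of order $2$ whose fixed subgroup $H$ has index $3$, its parts are the orbits of $\langle\varphi\rangle$.
\end{enumerate}
For a partition $\mathcal P$, let $\mathcal B(\mathcal P)$ be the family of all unions of its parts.
\end{definition}

A special partition determines $H$, and then $K$ or $\varphi$. It cannot be of both kinds. Otherwise we would have $|R:H|=3$ and $x^\varphi=zx$ for all $x\notin H$, where $z$ is a central involution. Choosing $x,y\notin H$ with $xy\notin H$ would give $(xy)^\varphi=xy$, a contradiction. So there are exactly $\alpha(R)$ special partitions with $3r/4$ parts, exactly $\beta(R)$ with $2r/3$ parts, and no others.

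\begin{lemma}\label{lem:class}
If $R<G\le\Sym(R)$ and $G$ has rank greater than $5r/8$, then the orbits of $G_1$ form a special partition.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup of points fixed by $G_1$, and let $j:=|R:H|$. The rank is at most $r/j+(r-r/j)/2$, so $j\in\{2,3\}$. By~\eqref{eq:schur} and Lemma~\ref{lem:equal}, the orbits outside $H$ have a common size $i\ge2$. The rank is then $r/j+(r-r/j)/i$, and hence $(i,j)$ is $(2,2)$, $(3,2)$ or $(2,3)$.

If $j=3$ and $|G_1|=2$, then $R\unlhd G$. So $G_1$ is generated by an automorphism of $R$, and the partition is of the second kind. In the other cases, we claim that there is a subset $K$ of $H$ with
\begin{equation}\label{eq:K}
O(w)=Kw\quad\textrm{for all }w\in R\setminus H.
\end{equation}
Fix $x\notin H$. If $j=2$, then $K:=O(x)x^{-1}$ is contained in $H$, and~\eqref{eq:K} follows from~\eqref{eq:schur} because $R\setminus H=xH$.

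Suppose that $j=3$ and $|G_1|>2$. Since $i=2$, there is $g\ne1$ in $G_1\cap G_x$. By~\eqref{eq:orbit}, $g$ fixes $H\cup Hx$ pointwise. So it moves some point $y$ of the third right coset, and $y^g=zy$ with $1\ne z\in H$. For $w\notin H$, the point $b:=w^{-1}y$ lies outside $Hy$ and is therefore fixed by $g$. Now~\eqref{eq:orbit} gives $zwb=(wb)^g\in O(w)b$. Hence $O(w)=\{w,zw\}$, and~\eqref{eq:K} holds with $K:=\{1,z\}$.

For $a\in K$ and $w\notin H$ we have $Kaw=O(aw)=O(w)=Kw$, so $K$ is a subgroup, of order $i$. Also $Kw^{-1}=O(w)^{-1}=w^{-1}K$. Since $R\setminus H$ generates $R$, we obtain $K\unlhd R$, and the partition is of the first kind.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\mathcal P$ be a special partition.
\begin{enumerate}
\item If $S\in\mathcal B(\mathcal P)$, then $\Gamma(R,S)$ is not a $\mathrm{DRR}$.
\item If $\mathcal P'\ne\mathcal P$ is also special, then $|\mathcal B(\mathcal P)\cap\mathcal B(\mathcal P')|\le2^{5r/8}$.
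\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the second kind, $\varphi$ is an extra automorphism. For the first kind, the digraph is a generalised wreath product and the statement is well known; see for instance~\cite[Lemma~2.2]{MV}. Indeed, take $1\ne a\in K$, and let $g$ send $x$ to $xa$ for $x\in H$ and fix all other points. Then $x^g(b^g)^{-1}=xb^{-1}$ unless exactly one of $x,b$ lies in $H$. In that case the two elements lie in the same coset of $K$ outside $H$. So $g$ satisfies~\eqref{eq:aut}, and $g\notin R$.

(2) The intersection is $\mathcal B(\mathcal Q)$, where $\mathcal Q$ is the finest common coarsening of $\mathcal P$ and $\mathcal P'$. Let $H$ and $H'$ be the subgroups formed by the singletons of $\mathcal P$ and $\mathcal P'$. The singletons of $\mathcal Q$ form $H\cap H'$. If $H\ne H'$, then $|R:H\cap H'|\ge4$, so $\mathcal Q$ has at most $r/4+3r/8$ parts.

If $H=H'$, then Lemma~\ref{lem:equal} shows that the parts of $\mathcal Q$ outside $H$ have a common size. This is a multiple of the corresponding sizes for $\mathcal P$ and $\mathcal P'$. Were it $2$ or $3$, we would have $\mathcal P=\mathcal Q=\mathcal P'$. So it is at least $4$, and $\mathcal Q$ has at most $r/2+r/8$ parts.
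\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:sharp} and~\ref{th:expansion}]
By Remark~\ref{rem}(1), the number $t$ of special partitions is $2^{O((\log r)^2)}$. Let $\mathcal B$ be the union of the corresponding families $\mathcal B(\mathcal P)$. Inclusion--exclusion and Lemma~\ref{lem:special}(2) give
$$0\le\alpha(R)2^{3r/4}+\beta(R)2^{2r/3}-|\mathcal B|\le t^22^{5r/8}.$$
Theorem~\ref{red1} and Lemmas~\ref{lem:class} and~\ref{lem:special}(1) give
$$0\le N(R)-|\mathcal B|\le2^{M/2}(2^{r/2}+2^{5r/8}).$$
This proves Theorem~\ref{th:expansion}. In particular, $N(R)=(\alpha(R)+o(1))2^{3r/4}$.

The group $R$ has at most $r-1$ subgroups of index $2$, and each contains at most $r/2-1$ subgroups of order $2$. So $\alpha(R)\le(r-1)(r/2-1)$, with equality for elementary abelian $2$-groups. As $(r-1)(r/2-1)\le r^2/2-r$, Theorem~\ref{th:sharp} follows.
\end{proof}

\section{Prescribed valency: preliminary lemmas and second reduction}\label{sec:second}

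In this section and the next, $r$ is sufficiently large, $(\log_2r)^{10}\le k\le r/2$, and
$$L:=10k^{1/10}.$$
Thus $r\le2^{L/10}$ and $k=(L/10)^{10}$. For $X,X'\subseteq R$, let $e_S(X,X')$ be the number of pairs $(x,s)\in X\times S$ with $xs\in X'$. Consider the following conditions on a $k$-subset $S$ of $R$:
\begin{enumerate}
\item[(H1)] $S$ is $(k/6)$-separating;
\item[(H2)] $e_S(X,X')\le k|X||X'|/r+\sqrt{Lk|X||X'|}$ for all $X,X'\subseteq R$.
\end{enumerate}

That (H2) usually holds is a form of the Alon--Roichman theorem~\cite{AR}. As in~\cite{LR}, we derive it from matrix concentration. We use the following case of the matrix Bernstein inequality~\cite[Theorem~1.6]{Tr}. Let $A_i$ be finitely many independent random $r\times r$ matrices with $\EE A_i=0$ and operator norm $\|A_i\|\le1$. If $\|\sum\EE A_iA_i^*\|\le v$ and $\|\sum\EE A_i^*A_i\|\le v$, then for every $t>0$,
\begin{equation}\label{eq:bern}
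\PP\Big(\Big\|\sum A_i\Big\|\ge t\Big)\le2r\exp\Big(-\frac{t^2/2}{v+t/3}\Big).
\end{equation}

\begin{lemma}\label{lem:typical}
The proportion of $k$-subsets of $R$ that fail {\rm(H1)} or {\rm(H2)} is at most $2^{-L/5}$.
\end{lemma}

\begin{proof}
We work in the binomial model. Say that $S$ \emph{splits} a pair of distinct elements if it contains exactly one of them. This has probability $2(k/r)(1-k/r)\ge k/r$. For $z\ne1$, the cycles of $x\mapsto zx$ contain at least $r/3$ disjoint pairs $\{x,zx\}$, and each split pair contributes the element $zx$ to $S\sd zS$. By Chernoff's inequality, fewer than $k/6$ of these pairs are split with probability at most $\exp(-k/24)$.

For $s\in R$, let $P_s$ be the permutation matrix with entries $1$ in the positions $(x,xs)$, and let $A_s:=(\one_S(s)-k/r)P_s$. Since $\sum_sP_s$ is the all-ones matrix,
$$\one_X^{\top}\Big(\sum_sA_s\Big)\one_{X'}=e_S(X,X')-k|X||X'|/r.$$
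Apply~\eqref{eq:bern} with $v=k$ and $t=\sqrt{Lk}\le k$. It shows that (H2) fails with probability at most $2r\exp(-3L/8)$. By Remark~\ref{rem}(3), the required proportion is at most
\[(r+1)\big(r\exp(-k/24)+2r\exp(-3L/8)\big)\le r^32^{-L/2}\le2^{-L/5}.\qedhere\]
\end{proof}

\begin{definition}
Let $\mathcal T$ be the family of $k$-subsets $S$ of $R$ that satisfy (H1) and (H2) and for which $\Gamma(R,S)$ is not a DRR.
\end{definition}

The second reduction disposes of large valencies.

\begin{theorem}\label{red2}
If $k\ge r^{4/5}$, then $|\mathcal T|\le2^{-L/2}\binom rk$.
\end{theorem}

\begin{proof}
Each $S\in\mathcal T$ is a union of $G_1$-orbits, where $G=\langle R,g\rangle$ for some $g\in\mathcal G_{k/6}\setminus R$. By Proposition~\ref{prop:sample}, there are at most $\exp(O(r^{11/15}(\log r)^{4/3}))=\exp(o(k))$ choices for $g$.

Fix $g$. The fixed points of $G_1$ form a proper subgroup of $R$, so $G_1$ moves at least $r/2$ points. Hence there are at least $r/6$ disjoint pairs, each contained in a $G_1$-orbit. In the binomial model, none of them is split with probability at most $(1-k/r)^{r/6}\le\exp(-k/6)$. Therefore $|\mathcal T|/\binom rk\le(r+1)\exp(-k/6+o(k))\le2^{-L/2}$.
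\end{proof}

For smaller valencies we use the fact that one part of a random set says little about the rest. From now on, $\varepsilon:=2^{-61}$.

\begin{lemma}\label{lem:predict}
Let $h$ be an integer with $1\le h\le k$, and let $\mathcal S$ be a family of $k$-subsets of $R$. Suppose that each $(k-h)$-subset $U$ of $R$ is assigned a family $\mathcal W(U)$ of at most $2^h$ subsets of $R$. Suppose also that for each $S\in\mathcal S$ there is a random pair $(T,W)$ such that $T$ is a uniform $h$-subset of $S$, $W\in\mathcal W(S\setminus T)$, and
$$\PP(|W|>\varepsilon r)\le\frac1{20},\qquad\EE|T\cap W|\ge\frac{3h}{20}.$$
Then $|\mathcal S|\le20\cdot2^{-h}\binom rk$.
\end{lemma}

\begin{proof}
Call $(U,T)$ \emph{predicted} if some $W\in\mathcal W(U)$ has $|W|\le\varepsilon r$ and $|T\cap W|\ge h/20$. Let $S\in\mathcal S$. Since $|T\cap W|\le h$, we have $\PP(|T\cap W|\ge h/20)\ge1/10$. So $(S\setminus T,T)$ is predicted with probability at least $1/20$.

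Now choose a uniform $k$-subset $S$ of $R$, and then a uniform $h$-subset $T$ of $S$. Given $U=S\setminus T$, the set $T$ is a uniform $h$-subset of $R\setminus U$, and $|R\setminus U|\ge r/2$. Put $j:=\lceil h/20\rceil$. For a fixed $W$ with $|W|\le\varepsilon r$,
$$\PP(|T\cap W|\ge j\mid U)\le\binom hj(2\varepsilon)^j\le2^h2^{-3h}.$$
Hence $(U,T)$ is predicted with probability at most $2^{-h}$. By the first paragraph, $\PP(S\in\mathcal S)/20\le2^{-h}$.
\end{proof}

\section{Estimating the cardinality of $\mathcal T$ for small valency}\label{sec:T}

In view of Theorem~\ref{red2}, we assume until Section~\ref{sec:end} that $k<r^{4/5}$.

\subsection{Some notation}

Let $S\in\mathcal T$. Write $S^j$ for the set of products of $j$ elements of $S$, with $S^0=\{1\}$.

\begin{lemma}\label{lem:growth}
There is a least integer $\ell\ge0$ such that $m:=k|S^\ell|/r$ is at least $L^{-11/2}$. For this $\ell$,
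$$L^{-11/2}\le m\le L^{9/2}\quad\textrm{and}\quad(\ell+1)\ln k\le L.$$
If $\ell\ge1$, then also $k|S^{\ell-1}|\le4L|S^\ell|$.
\end{lemma}

\begin{proof}
If $X\ne\emptyset$ and $|XS|\le r/2$, then (H2) gives $k|X|=e_S(X,XS)\le k|X|/2+\sqrt{Lk|X||XS|}$. Hence
\begin{equation}\label{eq:growth}
|XS|\ge\frac{k|X|}{4L}\ge\sqrt k\,|X|.
\end{equation}
So $|S^j|$ eventually exceeds $r/2$, and $\ell$ exists. If $\ell=0$, then $m=k/r\le1$. If $\ell\ge1$, then minimality gives $|S^\ell|\le k|S^{\ell-1}|<rL^{-11/2}\le r/2$. In that case $m\le kL^{-11/2}\le L^{9/2}$, and~\eqref{eq:growth} applies to $X=S^j$ for every $j<\ell$. In both cases $k^{\ell/2}\le r$, so $(\ell+1)\ln k\le3\ln r\le L$.
\end{proof}

The pair $(\ell,m)$ takes at most $r^2$ values as $S$ varies. We fix one value, and consider only the sets $S\in\mathcal T$ that produce it. Define
$$\eta:=\frac{\varepsilon m}{4(m+L)},\quad n:=\Big\lceil\frac{4\ln k}{\eta}\Big\rceil,\quad h:=\lceil nL\rceil,\quad\theta:=\frac{(\ell+1)h}{k},\quad\nu:=m\theta.$$
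These numbers do not depend on $S$. Lemma~\ref{lem:growth} gives $\theta=O(L^2/(\eta k))=O(L^{-8}(m+L)/m)$, and also $(m+L)^2/m=O(L^{15/2})$. It follows that
$$\theta=O(L^{-3/2}),\qquad\nu=O(L^{-7/2}),\qquad n\nu=O(L^{-1/2}\ln L).$$
Since $h/k\le\theta$ and $1/\eta\le n$, we conclude that
\begin{equation}\label{eq:small}
h/k,\quad\theta,\quad L^3\nu,\quad n\nu\quad\textrm{and}\quad\nu/\eta\quad\textrm{are all }o(1).
\end{equation}

For $U\subseteq R$ and $x,z\in R$, define
$$F_U(x):=|\{(y,u)\in U^\ell\times U\mid yu=x\}|,\qquad E(U,z):=\{x\in R\mid F_U(zx)\ne F_U(x)\}.$$
In $\Gamma(R,S)$, the number $F_S(xb^{-1})$ counts the out-neighbours of $b$ from which there is a directed walk of length $\ell$ to $x$. Therefore
\begin{equation}\label{eq:inv}
F_S(x^g(b^g)^{-1})=F_S(xb^{-1})\quad\textrm{for all }g\in\Aut(\Gamma(R,S))\textrm{ and }x,b\in R.
\end{equation}
The function $F_S$ will play the part that $\one_S$ played in Section~\ref{sec:first}. It changes little when $h$ elements of $S$ are deleted.

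\begin{lemma}\label{lem:noise}
Let $T$ be a uniform $h$-subset of $S$, let $U:=S\setminus T$, and let $D:=\{x\in R\mid F_U(x)\ne F_S(x)\}$. Then
\begin{enumerate}
\item $\PP(y\notin U^\ell)\le\theta$ for each $y\in S^\ell$;
\item $\EE|D|\le\nu r$;
\item $S^\ell T\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y,s)\in S^\ell\times S$, and fix an expression for $y$ as a product of $\ell$ elements of $S$. The probability that $T$ contains $s$ or one of these factors is at most $(\ell+1)h/k=\theta$. So $\PP((y,s)\notin U^\ell\times U)\le\theta$, which gives (1). The set $D$ consists exactly of the products $ys$ with $(y,s)\in(S^\ell\times S)\setminus(U^\ell\times U)$. This gives (3), and also $\EE|D|\le\theta k|S^\ell|=\nu r$.
\end{proof}

The letters $T$, $U$ and $D$ keep this meaning below. We distinguish two cases, according to the size of
$$Z=Z(S):=\{z\in R\mid|E(S,z)|\le\eta r\}.$$
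Among the sets in $\mathcal T$ with our fixed value of $(\ell,m)$, let $\mathcal T'$ consist of those with $|Z|\le\varepsilon r/(2k)$, and let $\mathcal T''$ consist of the others.

\subsection{Estimating the cardinality of $\mathcal T'$}

Here we locate deleted elements as the images of retained ones under an automorphism.

\begin{proposition}\label{prop:one}
We have $|\mathcal T'|\le20\cdot2^{-h}\binom rk$.
\end{proposition}

\begin{proof}
For a $(k-h)$-subset $U$ of $R$ and $\mathbf b,\mathbf c\in R^n$, let $W(U,\mathbf b,\mathbf c)$ be the set of those $w\in R$ for which some $u\in U$ satisfies
\begin{equation}\label{eq:test}
F_U(wc_i^{-1})=F_U(ub_i^{-1})\quad\textrm{for all }i\in\{1,\ldots,n\}.
\end{equation}
Let $\mathcal W(U)$ be the family of these sets. It has at most $r^{2n}\le2^h$ members. We verify the remaining hypotheses of Lemma~\ref{lem:predict}.

Let $S\in\mathcal T'$, let $G:=\Aut(\Gamma(R,S))$, and let $H<R$ be the subgroup of points fixed by $G_1$. Since $e_S(H,H)=|H||S\cap H|$, (H2) gives $|S\cap H|\le k/2+\sqrt{Lk}\le3k/5$. A uniform element of $G_1$ moves each point outside $H$ with probability at least $1/2$. So we can fix $g\in G_1$ that moves at least $k/5$ elements of $S$. Note that $g$ maps $S$ onto itself.

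Choose $b_1,\ldots,b_n\in R$ uniformly, independently of each other and of $T$. Put $c_i:=b_i^g$ and $W:=W(U,\mathbf b,\mathbf c)$. Each $c_i$ is also uniform on $R$.

\smallskip
\noindent\textsc{Claim 1:} $\PP(|W|>\varepsilon r)=o(1)$.
\smallskip

By Lemma~\ref{lem:noise}(2) and~\eqref{eq:small}, we have $|D|\le\eta r/4$ with probability $1-o(1)$. Condition on a set $T$ for which this holds. Let $u\in U$ and $w\in R\setminus ZS$, so that $z:=w(u^g)^{-1}\notin Z$. The point $x_i:=u^gc_i^{-1}$ is uniform on $R$. It satisfies $zx_i=wc_i^{-1}$, and $F_S(x_i)=F_S(ub_i^{-1})$ by~\eqref{eq:inv}. Hence
$$\PP\big(F_S(wc_i^{-1})\ne F_S(ub_i^{-1})\big)=|E(S,z)|/r>\eta.$$
Each of $wc_i^{-1}$ and $ub_i^{-1}$ lies in $D$ with probability at most $\eta/4$. So the $i$th equation of~\eqref{eq:test} fails with probability at least $\eta/2$, independently for different $i$. Thus~\eqref{eq:test} holds with probability at most $\exp(-n\eta/2)\le k^{-2}$.

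Summing over $u$ and $w$, the conditional expectation of $|W\setminus ZS|$ is at most $r/k$. Since $|ZS|\le\varepsilon r/2$, the claim follows from Markov's inequality.

\smallskip
\noindent\textsc{Claim 2:} $\EE|T\cap W|\ge(1/5-o(1))h$.
\smallskip

The expected number of $u\in U$ with $u^g\in T$ is at least
$$\frac k5\cdot\frac{h(k-h)}{k(k-1)}=(1/5-o(1))h.$$
For such a $u$, equation~\eqref{eq:inv} shows that $u^g\in W$ unless one of the $2n$ points $ub_i^{-1}$, $u^gc_i^{-1}$ lies in $D$. Given $T$, this exception has probability at most $2n|D|/r$, and there are at most $h$ such elements $u$. So the expected number of exceptions is at most $2n\nu h=o(h)$, which proves the claim.

\smallskip
The two claims allow us to apply Lemma~\ref{lem:predict}.
\end{proof}

\subsection{Estimating the cardinality of $\mathcal T''$}

Now $F_S$ is nearly invariant under many translations. Deleting an element $t$ destroys this invariance on most of $S^\ell t$, and that locates $t$.

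\begin{proposition}\label{prop:two}
We have $|\mathcal T''|\le20\cdot2^{-h}\binom rk$.
\end{proposition}

\begin{proof}
For a $(k-h)$-subset $U$ of $R$ and $z\in R$, let
$$W(U,z):=\{w\in R\mid|U^\ell w\cap E(U,z)|\ge|U^\ell|/2\}.$$
Let $\mathcal W(U)$ be the family of these sets; it has at most $r\le2^h$ members. Since $\sum_w|U^\ell w\cap E(U,z)|=|U^\ell||E(U,z)|$ and $U^\ell\ne\emptyset$, we have $|W(U,z)|\le2|E(U,z)|$.

Let $S\in\mathcal T''$. We first show that $\ell\ge1$. If $\ell=0$, then $F_S=\one_S$ and $\eta r\le mr/L=k/L<k/6$, so (H1) gives $Z=\{1\}$. This is impossible, because $|Z|>\varepsilon r/(2k)$ and $k<r^{4/5}$.

Choose $z\in Z$ uniformly and independently of $T$, and put $W:=W(U,z)$. We have $E(U,z)\subseteq E(S,z)\cup D\cup z^{-1}D$, so
$$|W|\le2\eta r+4|D|\le\varepsilon r/2+4|D|.$$
By Lemma~\ref{lem:noise}(2) and~\eqref{eq:small}, $\PP(|W|>\varepsilon r)=o(1)$.

It remains to estimate $\EE|T\cap W|$. Given $T$ and $z$, choose $t\in T$ and $y\in S^\ell$ uniformly and independently. Consider the events
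$$\mathrm{(a)}\ \ y\notin U^\ell,\qquad\mathrm{(b)}\ \ yt\in E(S,z),\qquad\mathrm{(c)}\ \ zyt\in D.$$
Lemma~\ref{lem:noise}(3) gives $yt\in D$. So if none of the three events occurs, then
$$F_U(zyt)=F_S(zyt)=F_S(yt)\ne F_U(yt),$$
and hence $yt\in U^\ell t\cap E(U,z)$.

Event (a) has probability at most $\theta=o(1)$, by Lemma~\ref{lem:noise}(1).

Given $z$ alone, the pair $(y,t)$ is uniform on $S^\ell\times S$. By (H2), the conditional probability of (b) is
$$\frac{e_S(S^\ell,E(S,z))}{k|S^\ell|}\le\eta+\sqrt{\frac{L\eta}{m}}\le\frac\varepsilon4+\frac{\sqrt\varepsilon}2\le\sqrt\varepsilon.$$

Given $T$ and $t$, the pair $(z,y)$ is uniform on $Z\times S^\ell$. Every $y\in S^\ell$ can be written as $vs$ with $v\in S^{\ell-1}$ and $s\in S$. By (H2) and Lemma~\ref{lem:growth}, the conditional probability of (c) is therefore at most
$$\sum_{v\in S^{\ell-1}}\frac{e_S(Zv,Dt^{-1})}{|Z||S^\ell|}
\le\frac{k|S^{\ell-1}|}{|S^\ell|}\left(\frac{|D|}r+\sqrt{\frac{L|D|}{k|Z|}}\right)
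\le4L\left(\frac{|D|}r+\sqrt{\frac{2L|D|}{\varepsilon r}}\right).$$
Averaging over $T$ and using the concavity of the square root, (c) has probability at most $4L(\nu+\sqrt{2L\nu/\varepsilon})$. This is $o(1)$ by~\eqref{eq:small}.

So the union of the three events has probability at most $1/10$. On the other hand, if $T,z,t$ are such that $t\notin W$, then fewer than $|U^\ell|/2\le|S^\ell|/2$ choices of $y$ avoid all three events. Hence $\PP(t\notin W)\le1/5$, that is, $\EE|T\cap W|\ge4h/5$. Lemma~\ref{lem:predict} completes the proof.
\end{proof}

\subsection{Combining the estimates}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:valency}]
If $k<r^{4/5}$, we sum the bounds of Propositions~\ref{prop:one} and~\ref{prop:two} over all values of $(\ell,m)$. Since $h\ge L$ for each of them,
$$|\mathcal T|\le40r^22^{-L}\binom rk\le2^{-L/2}\binom rk.$$
Theorem~\ref{red2} gives the same final bound if $k\ge r^{4/5}$. By Lemma~\ref{lem:typical}, the proportion of $k$-subsets that do not give a DRR is at most $2^{-L/2}+2^{-L/5}\le2^{-L/10}=2^{-k^{1/10}}$.
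\end{proof}

\section{Undirected graphs and unlabelled digraphs}\label{sec:further}

Let $c$ be the number of distinct sets $\{x,x^{-1}\}$ with $x\in R$, so that $R$ has $2^c$ inverse-closed subsets. Spiga~\cite[Theorem~1.9]{Sp} proved the following. If $R$ is neither abelian of exponent greater than $2$ nor generalised dicyclic, and $R<G\le\Sym(R)$, then at most $2^{c-r/96}$ inverse-closed sets $S$ satisfy $G\le\Aut(\Gamma(R,S))$.

\begin{proof}[Proof of Theorem~\ref{th:undirected}]
Let $d:=r^{3/4}$. By Spiga's theorem and Theorem~\ref{red1}(2), at most $2^{c-r/96+M/2}$ inverse-closed $d$-separating sets fail to give a GRR. It suffices to show that at most $2^{c-r/16+M/2}$ inverse-closed sets are not $d$-separating.

Fix $z\ne1$ and let $X:=\{x\in R\mid x^2=z^{-1}\}$. We recall why $|X|\le3r/4$. Otherwise, for $x\in X$, more than $r/2$ elements $y$ lie in $X\cap x^{-1}X$. Each satisfies $(xy)^2=y^2$, that is, $y^{-1}xy=x^{-1}$. These elements lie in a single coset of the centraliser of $x$. So $x$ is central and $x=x^{-1}$, contrary to $z\ne1$.

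Thus at least $r/4$ elements $x$ satisfy $zx\notin\{x,x^{-1}\}$. Consider the permutation group generated by inversion and $x\mapsto zx$. At least $r/8$ of the sets $\{x,x^{-1}\}$ share an orbit of this group with another such set, so there are at most $c-r/16$ orbits. Given $z$ and $S\sd zS$, an inverse-closed set $S$ is determined by one value of $\one_S$ on each orbit. As in Theorem~\ref{red1}(1), there are at most $2^{M/2}$ choices for $(z,S\sd zS)$ with $|S\sd zS|<d$, and the result follows.
\end{proof}

The passage to isomorphism classes follows~\cite[Section~7]{MS}.

\begin{theorem}
The number of isomorphism classes of Cayley digraphs on $R$ is $2^r/|\Aut(R)|+O(r^22^{3r/4})$. If $(\log_2r)^{21}\le k\le r/2$, then the number of classes of valency $k$ is $(1+o(1))\binom rk/|\Aut(R)|$, and almost all of these classes consist of $\mathrm{DRR}$s.
\end{theorem}

\begin{proof}
An isomorphism between two DRRs on $R$ can be chosen to fix $1$. It then normalises $R$, and so lies in $\Aut(R)$. Moreover, the connection set of a DRR has trivial stabiliser in $\Aut(R)$. Hence each class of DRRs comes from exactly $|\Aut(R)|$ subsets. The number of other classes is at most $N(R)$, and Theorem~\ref{th:sharp} gives the first statement. For valency $k$, Theorem~\ref{th:valency} bounds the number of other classes by $2^{-k^{1/10}}\binom rk$. This is $o\big(\binom rk/|\Aut(R)|\big)$ by Remark~\ref{rem}(1).
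\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\subsection{Groups of odd order}
If $r$ is odd, then $\alpha(R)=0$, and Theorem~\ref{th:expansion} gives $N(R)\le2^{2r/3+O((\log r)^2)}$. The constant $2/3$ is best possible. For an elementary abelian $3$-group, $\beta(R)$ is the number of reflections, namely $r(r-1)/6$, so $N(R)=(1/6+o(1))r^22^{2r/3}$.

\subsection{The smallest valency}
We have not determined the least valency for which almost all Cayley digraphs are DRRs. The exponent $10$ in Theorem~\ref{th:valency} was chosen to make~\eqref{eq:small} easy to verify.

\begin{question}
Is there a constant $C$ such that, uniformly over all groups of order $r$ and all $k$ with $C\log r\le k\le r/2$, almost all Cayley digraphs of valency $k$ are DRRs?
\end{question}

\subsection{Undirected Cayley graphs}
We do not claim that the constant $1/96$ in Theorem~\ref{th:undirected} is sharp. Any improvement of the constant in Spiga's theorem, up to $1/16$, carries over with the same proof. We also leave open the undirected analogue of Theorem~\ref{th:valency}.

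\end{document}
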